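# Finding semidirect decompositions of finite groups from their multiplication tables

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we consider the problem of deciding, from its multiplication table, whether a group of order $n$ is a semidirect product of two proper subgroups. The corresponding problem for direct products is known to be solvable in polynomial time. We show that, if the Exponential Time Hypothesis holds, then the problem for semidirect products cannot be solved in time $n^{O((\log n)^{1-\varepsilon})}$ for any $\varepsilon>0$. Exhaustive search, which takes time $n^{\log n+O(1)}$, is therefore close to optimal. The same lower bound holds for deciding whether a given normal subgroup has a complement, and for deciding whether a group has an exact factorisation. All three bounds hold for $p$-groups of class $2$ and exponent $p^2$, where $p$ is any fixed odd prime.

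## 1. Introduction

This paper is about the problem of writing a finite group as a product of two smaller groups. The input is the multiplication table of a group $G$ of order $n$, and we consider three questions:

(a) Is $G$ a semidirect product of two non-trivial subgroups?

(b) Does a given normal subgroup $N$ of $G$ have a complement?

(c) Does $G$ have an ***exact factorisation***, that is, non-trivial subgroups $H_1$ and $H_2$ with $G=H_1H_2$ and $H_1\cap H_2=1$?

A group with an exact factorisation is also called a Zappa–Szép product. Each question can be answered in time $n^{\log n+O(1)}$ by trying all short lists of generators. We prove that, under the Exponential Time Hypothesis (ETH), none of them can be answered in time $n^{O((\log n)^{1-\varepsilon})}$ for any $\varepsilon>0$; see Corollary 6.2. In particular, under ETH none has a polynomial-time algorithm. Some hypothesis is required for such a conclusion, since all three problems belong to NP.

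Direct products are well understood. Kayal and Nezhmetdinov [9] showed how to decompose a group into directly indecomposable factors in time polynomial in $n$. Wilson [14] gave a polynomial-time algorithm that applies even to permutation groups given by generators. To the best of our knowledge, the existence of a polynomial-time algorithm for semidirect products has remained open, and no superpolynomial lower bound, conditional or otherwise, has been published for (a), (b), or (c).

Two special cases are known to be tractable. If $N$ is abelian, then (b) reduces to linear algebra; see, for example, [5]. Qiao, Sarma, and Tang [11] showed that normal Hall subgroups and their complements can be found in polynomial time.

It is instructive to compare these problems with group isomorphism, where enumerating generators gives the same upper bound [10]. For the groups in this paper, which have Frattini class $2$, isomorphism can be tested in time $n^{\tilde O((\log n)^{1/2})}$ [8]. A recent preprint [15] gives a bound of the form $n^{O((\log n)^{1-\varepsilon})}$ for all quasigroups. Our result shows that, under ETH, these improvements have no counterpart for decomposition.

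Our groups are built from anticommutative algebras, and their decompositions are governed by subspaces on which certain alternating forms vanish. Bei, Chen, Guan, Qiao, and Sun [3] used such subspaces to show that finding a largest abelian subgroup of a matrix group is NP-hard. Their reduction uses one dimension for each vertex of a graph. Since the multiplication table has size exponential in the dimension, a reduction of this kind gives no superpolynomial bound for tables. A subspace of a $d$-dimensional space can, however, carry about $d^2/4$ field elements, and the main task is to make use of this capacity.

We do this in two steps. First, we encode a formula with $c$ clauses by $O(\log^2c)$ equations between matrices with $O(c^{1/2+\delta})$ rows and columns. Second, we turn these equations into an algebra of only slightly larger dimension, which splits when the equations have a solution and has no factorisation at all when they do not. The first step loses a factor of $c^{\delta}$, and so we do not determine whether time $n^{o(\log n)}$ is possible.

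The rest of the paper is arranged as follows. Section 2 fixes notation and states the results that we use without proof. Section 3 relates groups to algebras. Section 4 encodes formulas by matrix equations, and Section 5 constructs the algebra of a system of equations. Section 6 assembles the reduction and derives the lower bounds.

## 2. Preliminaries

In this section we collect the definitions and known results used later.

Throughout, $p$ is a fixed odd prime, $F$ is the field with $p$ elements, and logarithms are to base $2$. Vector spaces, linear maps, and dimensions are over $F$ unless another field is named. We write $\operatorname{Tr}$ for the trace from a finite extension of $F$ to $F$. If $\operatorname{Tr}(\lambda x)=0$ for all $\lambda$ in the extension, then $x=0$.

An ***algebra*** is a finite-dimensional vector space $A$ with a bilinear product $[\ ,\ ]$ such that $[a,a]=0$ for all $a\in A$. No other identity is assumed. A subspace $B$ is a ***subalgebra*** if $[B,B]\subseteq B$, and an ***ideal*** if $[B,A]\subseteq B$. The symbol $\oplus$ always denotes a direct sum of vector spaces.

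A ***formula*** is a conjunction of clauses, each of which is a disjunction of three, not necessarily distinct, literals. ETH asserts that, for some $\theta>0$, the satisfiability of formulas with $v$ variables cannot be decided in time $O(2^{\theta v})$.

**Theorem 2.1** (Impagliazzo, Paturi, and Zane [7]). *If ETH holds, then the satisfiability of formulas with $c$ clauses cannot be decided in time $2^{o(c)}$.*

A set $S$ of integers is ***progression-free*** if $d+d'=2d''$ with $d,d',d''\in S$ implies $d=d'=d''$.

**Theorem 2.2** (Behrend [2]). *For every $\theta>0$ and every sufficiently large integer $a$, there is a progression-free subset of $\{1,\ldots,a\}$ with at least $a^{1-\theta}$ elements.*

We also use König's theorem that the edges of an $h$-regular bipartite multigraph can be properly coloured with $h$ colours.

## 3. Groups and algebras

In this section we associate a $p$-group to every algebra and compare their factorisations. The correspondence between such groups and anticommutative algebras is well known; see, for example, [6]. We prove what we need directly.

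Let $A=F^d$ be an algebra. For $x\in(\mathbb Z/p^2\mathbb Z)^d$, we write $\bar x\in A$ for its reduction modulo $p$. For $a\in A$, we write $pa$ for $p$ times any lift of $a$. The map $a\mapsto pa$ is additive and injective, and its image $pA$ is the kernel of reduction. We define $G(A)$ to be the set $(\mathbb Z/p^2\mathbb Z)^d$ with the operation
$$x\cdot y=x+y+p[\bar x,\bar y].$$
Both $(x\cdot y)\cdot z$ and $x\cdot(y\cdot z)$ equal $x+y+z+p([\bar x,\bar y]+[\bar x,\bar z]+[\bar y,\bar z])$. Hence $G(A)$ is a group of order $|A|^2$, with identity $0$ and with $x^{-1}=-x$. Reduction is a homomorphism onto $(A,+)$, and its kernel $pA$ is central. Also $x^i=ix$ for every integer $i$, and
$$x^p=p\bar x,\qquad x^{-1}\cdot y^{-1}\cdot x\cdot y=2p[\bar x,\bar y]. \tag{3.1}$$
So, if the product on $A$ is not zero, then $G(A)$ has class $2$ and exponent $p^2$.

For a subspace $B$ of $A$, we choose a basis of $B$, lift it to $(\mathbb Z/p^2\mathbb Z)^d$, and denote the additive span of the lifts by $\widetilde B$. Then $|\widetilde B|=|B|^2$ and $pB\subseteq\widetilde B$.

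**Proposition 3.1.** *Let $A$ be an algebra. Then the following hold:*

*(i) if $I$ is an ideal of $A$, then $\widetilde I$ is a normal subgroup of $G(A)$; if also $A=I\oplus B$ for a subalgebra $B$, then $\widetilde B$ is a complement of $\widetilde I$;*

*(ii) if $G(A)$ has an exact factorisation, then $A=B_1\oplus B_2$ for some non-zero subalgebras $B_1$ and $B_2$.*

*Proof.* **(i).** If $B$ is a subalgebra and $x,y\in\widetilde B$, then $p[\bar x,\bar y]\in pB\subseteq\widetilde B$. So $\widetilde B$ is a subgroup. If $x\in\widetilde I$ and $y\in G(A)$, then $y^{-1}\cdot x\cdot y=x+2p[\bar x,\bar y]\in\widetilde I$ by (3.1), and so $\widetilde I$ is normal.

If $A=I\oplus B$, then the two lifted bases together form a basis of $(\mathbb Z/p^2\mathbb Z)^d$. Hence $\widetilde I$ and $\widetilde B$ intersect trivially, and the product of their orders is $|G(A)|$.

**(ii).** Let $G(A)=H_1H_2$ be an exact factorisation. Let $B_i$ be the image of $H_i$ in $A$, and let $B_i'=\{a\in A: pa\in H_i\}$. These are subspaces, $|H_i|=|B_i||B_i'|$, and $A=B_1+B_2$. By (3.1), and since $p$ is odd, $B_i'$ contains both $B_i$ and $[B_i,B_i]$. Therefore
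$$|A|^2=|H_1||H_2|\geq|B_1|^2|B_2|^2\geq|A|^2,$$
and equality holds throughout. It follows that $A=B_1\oplus B_2$ and that $B_i'=B_i$. Thus $B_i$ is a subalgebra, and it is non-zero because $|B_i|^2=|H_i|>1$. ∎

## 4. Formulas and matrix equations

In this section we encode a formula by a small number of matrix equations. We show how to multiply matrices entry by entry in Section 4.1, and how to permute their entries in Section 4.2. The two are combined in Section 4.3.

We write $\operatorname{Mat}_m(K)$ for the $m\times m$ matrices over a field $K$, and $e_{i,j}$ for the matrix units. A ***system of degree $m$*** consists of unknown $m\times m$ matrices $X_1,\ldots,X_s$ and a list of equations, each of one of the forms
$$X_i=M,\qquad X_i+X_j=X_l,\qquad X_iX_j=X_l,$$
where $M\in\operatorname{Mat}_m(F)$. Its ***size*** is the number of unknowns plus the number of equations. We will consider solutions over extension fields $K$ of $F$.

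A ***program*** is a sequence of instructions, each producing either a constant in $\operatorname{Mat}_m(F)$, or the sum or product of two matrices that are inputs or were produced earlier. A function has ***cost*** $\ell$ if one program with at most $\ell$ instructions computes it over every extension $K$ of $F$. If $f$ has cost $\ell$, then introducing an unknown for each instruction turns the condition $f(X)=0$ into an equivalent system of size $O(\ell)$.

### 4.1. Entrywise products

We fix $\delta>0$. By Theorem 2.2, there are an integer $a$ and a progression-free set $S\subseteq\{1,\ldots,a\}$ such that, writing
$$b=3a,\qquad \Omega=\{1,\ldots,a\}\times S,\qquad h=|\Omega|,$$
we have $b\leq h^{1/2+\delta}$. These depend only on $\delta$, and we treat them as constants.

Let $m=b^k$ for some $k\geq1$. The Kronecker product identifies $\operatorname{Mat}_m(K)$ with $\operatorname{Mat}_b(K)^{\otimes k}$. A position in an $m\times m$ matrix is thereby a $k$-tuple of positions in a $b\times b$ matrix, and so $\Omega^k$ is a set of positions. We define $X*Y$ to have the entry $X_\alpha Y_\alpha$ at each position $\alpha\in\Omega^k$, and $0$ elsewhere.

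**Lemma 4.1.** *Let $f$ be a linear map from $\operatorname{Mat}_b(F)$ to itself. Then applying $f$ to one tensor factor has cost $O(1)$, and $f^{\otimes k}$ has cost $O(k)$.*

*Proof.* The maps $X\mapsto e_{u,i}Xe_{j,v}=X_{i,j}e_{u,v}$ span all linear maps on $\operatorname{Mat}_b(F)$. So $f$ is a sum of at most $b^4$ maps of the form $X\mapsto MXM'$. On one tensor factor, such a map is
$$X\mapsto(1\otimes\cdots\otimes M\otimes\cdots\otimes1)\,X\,(1\otimes\cdots\otimes M'\otimes\cdots\otimes1).$$
This proves the first claim. The second follows by treating the $k$ factors in turn. ∎

The next lemma uses the triangles of Ruzsa and Szemerédi [12]. The fact that one product of $m\times m$ matrices contains $m^{2-o(1)}$ independent scalar products is due to Strassen [13]. We need, in addition, that the linear maps which extract these products have small cost.

**Lemma 4.2.** *The function $(X,Y)\mapsto X*Y$ has cost $O(k)$.*

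*Proof.* We define linear maps on $b\times b$ matrices by
$$P(X)=\sum X_{i,d}\,e_{i,i+d},\qquad Q(X)=\sum X_{i,d}\,e_{i+d,i+2d},\qquad R(X)=\sum X_{i,i+2d}\,e_{i,d},$$
where each sum is over $(i,d)\in\Omega$. Then
$$P(X)Q(Y)=\sum X_{i,d}\,Y_{i',d'}\,e_{i,i+d+d'},$$
summed over those $(i,d),(i',d')\in\Omega$ with $i+d=i'+d'$. Such a term contributes to the entry $(i,d'')\in\Omega$ of $R(P(X)Q(Y))$ precisely when $d+d'=2d''$. Since $S$ is progression-free, this forces $d=d'=d''$, and then $i=i'$. Hence $R(P(X)Q(Y))=X*Y$ when $k=1$.

For general $k$, we have
$$R^{\otimes k}\big(P^{\otimes k}(X)\,Q^{\otimes k}(Y)\big)=X*Y,$$
because both sides are bilinear and they agree on Kronecker products of $b\times b$ matrices. The result follows from Lemma 4.1. ∎

### 4.2. Permuting entries

The following lemma is the rearrangeability of the Beneš network [4]. We include the usual proof for completeness.

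**Lemma 4.3.** *Every permutation $\pi$ of $\Omega^k$ is a composite of $2k-1$ permutations which, in turn, change only the coordinates $1,2,\ldots,k,\ldots,2,1$.*

*Proof.* The case $k=1$ is trivial. Let $k>1$, and write $\alpha'\in\Omega^{k-1}$ for $\alpha\in\Omega^k$ with its first coordinate deleted. Form a bipartite multigraph on two copies of $\Omega^{k-1}$ with an edge from $\alpha'$ to $\pi(\alpha)'$ for every $\alpha\in\Omega^k$. It is $h$-regular, and so it has a proper edge colouring $\chi:\Omega^k\to\Omega$. Each of the three steps
$$\alpha\ \mapsto\ (\chi(\alpha),\alpha')\ \mapsto\ (\chi(\alpha),\pi(\alpha)')\ \mapsto\ \pi(\alpha)$$
is then a permutation of $\Omega^k$. The first and last change only the first coordinate. The middle step preserves the first coordinate, and we apply the induction hypothesis simultaneously to its restrictions to the $h$ sets $\{\xi\}\times\Omega^{k-1}$. ∎

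For a permutation $\pi$ of $\Omega^k$, we define $X^\pi$ to have the entry $X_{\pi(\alpha)}$ at each $\alpha\in\Omega^k$, and $0$ elsewhere.

**Corollary 4.4.** *For every permutation $\pi$ of $\Omega^k$, the function $X\mapsto X^\pi$ has cost $O(k^2)$.*

*Proof.* Since $(X^\pi)^\sigma=X^{\pi\circ\sigma}$, it suffices by Lemma 4.3 to obtain cost $O(k)$ when $\pi$ changes only one coordinate, say the $j$th. We identify $\Omega$ with $\mathbb Z/h\mathbb Z$ in any way.

Let $g\in\mathbb Z/h\mathbb Z$. By Lemma 4.1, at cost $O(1)$ we can compute a matrix $f_g(X)$ whose entry at $\alpha\in\Omega^k$ is the entry of $X$ at the position obtained by adding $g$ to $\alpha_j$. Let $M_g$ be the constant matrix with entry $1$ at those $\alpha\in\Omega^k$ with $\pi(\alpha)_j=\alpha_j+g$, and $0$ elsewhere. Then $X^\pi=\sum_g M_g*f_g(X)$, which has cost $O(k)$ by Lemma 4.2. ∎

### 4.3. The system of a formula

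**Proposition 4.5.** *Let $\delta>0$. Given a formula $\varphi$ with $c\geq2$ clauses, we can compute in polynomial time a system of degree $O(c^{1/2+\delta})$ and size $O(\log^2c)$ such that, for every extension field $K$ of $F$, the system has a solution over $K$ if and only if $\varphi$ is satisfiable.*

*Proof.* Let $k$ be least such that $h^k\geq3c$. Then $k=O(\log c)$ and $m=b^k\leq(3hc)^{1/2+\delta}$.

We assign distinct positions in $\Omega^k$ to the $3c$ occurrences of literals in $\varphi$. Let $\sigma$ cyclically permute the three positions of each clause, and let $\tau$ cyclically permute the positions at which each variable occurs. Both permutations fix the unassigned positions. Let $M$ have entry $1$ at the positions of the positive literals, and $0$ elsewhere. We consider the conditions
$$X^\tau=X,\qquad Y*Y^\sigma*Y^{\sigma^2}=0,\qquad\text{where } Y=X-M. \tag{4.1}$$
By Lemma 4.2 and Corollary 4.4, these are equivalent to a system of size $O(k^2)$. The proofs above produce this system in time polynomial in $m$, since the edge colourings can be found by bipartite matching. It remains to show that (4.1) has a solution if and only if $\varphi$ is satisfiable.

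($\Rightarrow$) Let $X$ be a solution over $K$. By the first condition, $X$ has the same entry at all occurrences of any one variable. We declare the variable true if this entry is $1$, and false otherwise. Since $K$ is a field, the second condition gives, in every clause, a position $\alpha$ with $X_\alpha=M_\alpha$. The literal at $\alpha$ is true.

($\Leftarrow$) Given a satisfying assignment, let $X$ have entry $1$ at the occurrences of true variables, and $0$ elsewhere. Then $X^\tau=X$. Also $Y$ is zero at every true literal and at every unassigned position, and so the second condition holds. ∎

## 5. The algebra of a system

In this section we construct an algebra whose factorisations detect the solvability of a given system. The difficulty is to exclude factorisations that have nothing to do with the system, and the auxiliary algebras of Section 5.1 serve this purpose. We restate the system in terms of bilinear forms in Section 5.2, and give the construction in Section 5.3.

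### 5.1. Algebras with only small subalgebras

A random algebra has the property in the next lemma. To find one deterministically, we search the small-bias sample space of Alon, Goldreich, Håstad, and Peralta [1].

**Lemma 5.1.** *There is a constant $D_0$ such that, given $D\geq D_0$, we can construct in time $2^{O(D^{3/2})}$ an algebra $J$ of dimension $D$ in which every proper subalgebra has dimension at most $3$.*

*Proof.* A product on $J=F^D$ is determined by $L=D\binom D2$ structure constants in $F$. Let $q=\lceil3\sqrt D\rceil$ and $\ell=3qD$. We choose $\alpha$ and $\beta$ independently and uniformly from the field of order $p^\ell$, and take the structure constants to be $\operatorname{Tr}(\beta\alpha^i)$ for $0\leq i<L$.

A non-zero linear form $\lambda$ in the structure constants takes the value $\operatorname{Tr}(\beta f(\alpha))$, where $f$ is a non-zero polynomial of degree less than $L$. If $\zeta$ is a primitive complex $p$th root of unity, then the expectation of $\zeta^\lambda$ is the probability that $f(\alpha)=0$, which is at most $Lp^{-\ell}$. The indicator function of the event that $e$ independent linear forms all vanish is the average of $\zeta^\lambda$ over their span. Hence this event has probability at most
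$$p^{-e}+Lp^{-\ell}. \tag{5.1}$$

For subspaces $S'$ and $S''$ of $J$, the condition $[S',S']\subseteq S''$ consists of $\binom{\dim S'}2\operatorname{codim}S''$ independent linear equations in the structure constants. If $J$ has a subalgebra of dimension $i$ with $4\leq i<D$, then an event of one of the following types occurs:

1. $[S',S']\subseteq S'$, where $\dim S'=i$, $4\leq i<D$, and $\min(i,D-i)\leq q$;
2. $[S',S']\subseteq S''$, where $\dim S'=\operatorname{codim}S''=q$.

Indeed, if $\min(i,D-i)>q$, then we may take $S'$ inside the subalgebra and $S''$ containing it.

The number of subspaces of dimension $i$ is at most $p^{i(D-i)}\prod_{j\geq1}(1-p^{-j})^{-1}\leq2p^{i(D-i)}$. So there are at most $2Dp^{qD}$ events of type 1. Since $\binom i2-i\geq i/2$ for $i\geq4$, the terms $p^{-e}$ for these events have sum at most
$$\sum_{i=4}^{D-1}2p^{-i(D-i)/2}\leq2Dp^{-(D-1)/2}.$$
There are at most $p^{2qD}$ events of type 2, and each has $e=q\binom q2\geq3qD$. By (5.1), the probability that some event occurs is at most
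$$2Dp^{-(D-1)/2}+p^{-qD}+(2Dp^{qD}+p^{2qD})\,Lp^{-3qD},$$
which is less than $1$ for all large $D$.

Hence some pair $(\alpha,\beta)$ gives a suitable algebra. We try all $p^{2\ell}$ pairs. For each, we test in time $2^{O(D)}$ whether every four linearly independent vectors generate $J$ as an algebra. ∎

### 5.2. Bilinear forms

For the rest of this section, we fix a system of degree $m$ and size $t$, with unknowns $X_1,\ldots,X_s$. We let $K$ be the extension of $F$ of degree
$$r=t+5.$$
Let $T_1$ be the $K$-space of tuples $x=(x_0,\ldots,x_s)$ of column vectors in $K^m$. Let $T_2$ be the $K$-space of tuples $y=(y_0,\ldots,y_s)$ of row vectors in $K^m$. We define $K$-bilinear forms $\beta_1,\ldots,\beta_t:T_2\times T_1\to K$, one for each unknown and one for each equation:

| unknown or equation | form |
|---|---|
| $X_i$ | $y_ix_0-y_0x_i$ |
| $X_i=M$ | $y_0x_i-y_0Mx_0$ |
| $X_i+X_j=X_l$ | $y_0(x_i+x_j-x_l)$ |
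| $X_iX_j=X_l$ | $y_ix_j-y_0x_l$ |

We call a $K$-subspace of $T_1$ or $T_2$ ***full*** if its projection to the coordinate with index $0$ is surjective.

**Lemma 5.2.** *The system has a solution over $K$ if and only if there are full $K$-subspaces $L_1\subseteq T_1$ and $L_2\subseteq T_2$ such that every $\beta_i$ vanishes on $L_2\times L_1$.*

*Proof.* ($\Rightarrow$) Given a solution, we take
$$L_1=\{(u,X_1u,\ldots,X_su):u\in K^m\},\qquad L_2=\{(v,vX_1,\ldots,vX_s):v\in K^m\}. \tag{5.2}$$

($\Leftarrow$) Since $L_1$ and $L_2$ are full, there are matrices $X_i$ and $Y_i$ over $K$ such that $(u,X_1u,\ldots,X_su)\in L_1$ and $(v,vY_1,\ldots,vY_s)\in L_2$ for all $u$ and $v$. The forms in the first row of the table give $v(Y_i-X_i)u=0$ for all $u$ and $v$, and so $Y_i=X_i$. In the same way, the remaining forms give the equations of the system. ∎

### 5.3. The construction

Let $T=T_1\oplus T_2$. Then $T=U\oplus V$, where $U$ consists of the pairs $(x,y)$ in which only $x_0$ and $y_0$ may be non-zero, and $V$ consists of the pairs with $x_0=y_0=0$. We regard these as spaces over $F$, and we set
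$$W=F^t,\qquad E=T\oplus W,\qquad I=V\oplus W.$$
The algebra is built from the following data.

**The form $\omega$.** We define an alternating bilinear map $\omega:T\times T\to W$ by
$$\omega\big((x,y),(x',y')\big)=\Big(\operatorname{Tr}\big(\beta_i(y,x')-\beta_i(y',x)\big)\Big)_{1\leq i\leq t},$$
and extend it to $E$ by ignoring components in $W$.

**The form $\eta$.** Let $Z$ be the field of order $|U|$, and fix a linear bijection $u\mapsto\hat u$ from $U$ to $Z$. We define
$$\eta(u,v)=\hat u\hat v^p-\hat u^p\hat v.$$
This map is alternating and bilinear. If $u\neq0$, then $\eta(u,v)=0$ only when $\hat v/\hat u\in F$. So $\eta(u,v)\neq0$ whenever $u$ and $v$ are linearly independent. We extend $\eta$ to $E$ by ignoring components in $I$.

**The operators $\Lambda$.** Let $\Lambda$ be the space of linear maps $E\to E$ of the form
$$(x,y,w)\mapsto(\lambda x,\mu y,0)+f(w),$$
where $\lambda,\mu\in K$ and $f:W\to I$ is linear.

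**The algebra $J$.** Let $J$ be given by Lemma 5.1 with
$$D=\max\{D_0,\ \dim\Lambda+\dim E+\dim Z+8\}.$$
We fix a linear surjection $\rho:J\to\Lambda$. The product on $J$ is a linear map $J\wedge J\to J$, whose kernel has dimension at least $\binom D2-D\geq\dim Z$. We fix a linear map $\gamma:J\wedge J\to Z$ which maps this kernel onto $Z$.

The ***algebra of the system*** is $A=J\oplus E\oplus Z$, with the product
$$[j+a+z,\ j'+a'+z']=\underbrace{[j,j']_J}_{\in J}+\underbrace{\rho(j)a'-\rho(j')a+\omega(a,a')}_{\in E}+\underbrace{\gamma(j\wedge j')+\eta(a,a')}_{\in Z},$$
where $j,j'\in J$, $a,a'\in E$, and $z,z'\in Z$.

The projection $A\to J$ is a homomorphism, and $J\oplus Z$ is a subalgebra. Moreover, $I$ is a non-zero proper ideal: the maps in $\Lambda$ preserve $I$, the values of $\omega$ lie in $I$, and $\eta$ vanishes when either argument lies in $I$.

Since $\dim T=2r(s+1)m=O(t^2m)$ and $\dim\Lambda=2r+t\dim I$, we have
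$$\dim A=O(t^3m). \tag{5.3}$$

**Theorem 5.3.** *Let $A$ be the algebra of a system. Then the following are equivalent:*

*(i) the system has a solution over $K$;*

*(ii) $A=I\oplus B$ for some subalgebra $B$;*

*(iii) $A=B\oplus C$ for some non-zero subalgebras $B$ and $C$.*

*Proof.* **(i) $\Rightarrow$ (ii).** Let $L=L_1\oplus L_2$, with $L_1$ and $L_2$ as in (5.2). Then $E=L\oplus I$, the maps in $\Lambda$ preserve $L$, and $\omega$ vanishes on $L$. Hence $B=J\oplus L\oplus Z$ is a subalgebra, and $A=I\oplus B$.

**(ii) $\Rightarrow$ (iii).** This holds because $I$ is a non-zero proper subalgebra.

**(iii) $\Rightarrow$ (i).** We may suppose that $\dim B\geq\dim C$. Let $\pi:A\to U$ be the projection with kernel $J\oplus I\oplus Z$. The proof has four steps.

*Step 1: $B$ contains $J\oplus Z$.* The image of $B\cap(J\oplus Z)$ in $J$ is a subalgebra of dimension at least
$$\tfrac12\dim A-\dim E-\dim Z=\tfrac12(D-\dim E-\dim Z)\geq4.$$
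By Lemma 5.1, this image is $J$.

Let $z\in Z$. By the choice of $\gamma$, there are $j_i,j_i'\in J$ with $\sum_i[j_i,j_i']_J=0$ and $\gamma(\sum_ij_i\wedge j_i')=z$. If $b_i,b_i'\in B\cap(J\oplus Z)$ project to $j_i,j_i'$, then $z=\sum_i[b_i,b_i']\in B$. So $Z\subseteq B$, and hence $J\oplus Z\subseteq B$.

It follows that $B=J\oplus L\oplus Z$, where $L=B\cap E$. Since $[j,a]=\rho(j)a$ for $j\in J$ and $a\in E$, every map in $\Lambda$ preserves $L$.

*Step 2: $\dim\pi(C)\leq t+4$.* By Step 1, $\dim C\leq\dim E<D$. So the image of $C$ in $J$ is a proper subalgebra, and has dimension at most $3$. Thus $C_0=C\cap(E\oplus Z)$ has codimension at most $3$ in $C$, and it suffices to show that $\dim\pi(C_0)\leq t+1$.

Suppose, to the contrary, that $c_0,\ldots,c_{t+1}\in C_0$ have linearly independent images under $\pi$. The $t+1$ products $[c_0,c_1],\ldots,[c_0,c_{t+1}]$ lie in $W\oplus Z$, and $\dim W=t$. Hence there is a non-trivial linear combination $c'$ of $c_1,\ldots,c_{t+1}$ with $[c_0,c']\in Z$. Then
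$$[c_0,c']=\eta(\pi(c_0),\pi(c'))\neq0.$$
This element lies in $C$ and in $Z\subseteq B$, which contradicts $B\cap C=0$.

*Step 3: $\pi(L)=U$.* Since $\Lambda$ contains the maps $(x,y,w)\mapsto(\lambda x,\lambda y,0)$, the space $\pi(L)$ is a $K$-subspace of $U$. So its codimension over $F$ is a multiple of $r=t+5$. But $U=\pi(B)+\pi(C)=\pi(L)+\pi(C)$, and so this codimension is at most $t+4$ by Step 2. It is therefore $0$.

*Step 4: $L$ yields a solution.* Suppose that some element of $L$ has a non-zero component in $W$. Applying to it the maps in $\Lambda$ with $\lambda=\mu=0$ shows that $I\subseteq L$. By Step 3, this gives $L=E$, and so $C=0$, which is a contradiction. Hence $L\subseteq T$.

Since $L$ is preserved by $\Lambda$, we have $L=L_1\oplus L_2$ for $K$-subspaces $L_1\subseteq T_1$ and $L_2\subseteq T_2$. These are full by Step 3. For all $a,a'\in L$,
$$\omega(a,a')=[a,a']-\eta(a,a')\in B\cap W=L\cap W=0.$$
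Let $x\in L_1$, $y\in L_2$, and $\lambda\in K$. Taking $a=(0,y)$ and $a'=(\lambda x,0)$ gives $\operatorname{Tr}(\lambda\beta_i(y,x))=0$ for every $i$. Since $\lambda$ is arbitrary, every $\beta_i$ vanishes on $L_2\times L_1$. By Lemma 5.2, the system has a solution over $K$. ∎

## 6. The reduction and the lower bounds

In this section we combine the preceding constructions. The reduction is given in Algorithm 1, where $\delta>0$ is fixed.

> **Algorithm 1** – `GroupOfFormula`
>
> **Input:** A formula $\varphi$ with $c\geq2$ clauses.
>
> **Output:** The multiplication table of a group $G$, and a normal subgroup $N$ of $G$.
>
> 1. Compute the system of Proposition 4.5, with $\delta/2$ in place of $\delta$.
> 2. Compute the algebra $A$ of this system and its ideal $I$, as in Section 5.3.
> 3. Return $G=G(A)$ and $N=\widetilde I$.

**Theorem 6.1.** *Algorithm 1 is deterministic and runs in time $2^{O(c^{3/4+3\delta/2})}$. The group $G$ is a $p$-group of class $2$, exponent $p^2$, and order $2^{O(c^{1/2+\delta})}$, and $1\neq N\neq G$. Moreover, the following hold:*

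*(i) if $\varphi$ is satisfiable, then $N$ has a complement in $G$;*

*(ii) if $\varphi$ is not satisfiable, then $G$ has no exact factorisation.*

*Proof.* The system has degree $m=O(c^{1/2+\delta/2})$ and size $t=O(\log^2c)$. By (5.3), the dimension $d$ of $A$ is $O(c^{1/2+\delta})$, and $|G|=p^{2d}$.

Constructing $J$ takes time $2^{O(d^{3/2})}$ by Lemma 5.1. The fields $K$ and $Z$ can be found by exhaustive search in time $2^{O(d)}$. The rest of $A$ is obtained by linear algebra, and the table of $G$ can be written down in time $2^{O(d)}$. This gives the stated running time. The class and exponent of $G$ were determined in Section 3, and $1\neq N\neq G$ because $0\neq I\neq A$.

If $\varphi$ is satisfiable, then the system has a solution over $K$ by Proposition 4.5. So (i) follows from Theorem 5.3 and Proposition 3.1(i). If $G$ has an exact factorisation, then the system has a solution over $K$ by Proposition 3.1(ii) and Theorem 5.3. So $\varphi$ is satisfiable by Proposition 4.5, which proves (ii). ∎

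**Corollary 6.2.** *Consider the following problems, where $G$ is a group of order $n$ given by its multiplication table:*

*(a) decide whether $G$ is a semidirect product of two non-trivial subgroups;*

*(b) decide whether a given normal subgroup of $G$ has a complement;*

*(c) decide whether $G$ has an exact factorisation.*

*Each can be solved in time $n^{\log n+O(1)}$. If ETH holds, then none can be solved in time $n^{O((\log n)^{1-\varepsilon})}$ for any $\varepsilon>0$, even when $G$ is restricted to $p$-groups of class $2$ and exponent $p^2$, for a fixed odd prime $p$.*

*Proof.* A group $H$ is generated by at most $\log|H|$ elements. So two subgroups whose orders have product $n$ are generated by two lists of total length at most $\log n$. Trying all such pairs of lists gives the upper bound.

For the lower bound, we may suppose that $0<\varepsilon<1$. Suppose that one of the problems can be solved, for the stated groups, in time
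$$n^{O((\log n)^{1-\varepsilon})}=2^{O((\log n)^{2-\varepsilon})}.$$
Let $\delta=\varepsilon/8$, and apply Algorithm 1 to a formula $\varphi$ with $c$ clauses. A complement of $N$ gives a semidirect decomposition of $G$, and every semidirect decomposition is an exact factorisation. So, by Theorem 6.1, the answer to each of the three problems is positive if and only if $\varphi$ is satisfiable.

Since $\log n=O(c^{1/2+\delta})$, we can decide the satisfiability of $\varphi$ in time
$$2^{O(c^{3/4+3\delta/2})}+2^{O(c^{(1/2+\delta)(2-\varepsilon)})}.$$
Here $3/4+3\delta/2<15/16$ and $(1/2+\delta)(2-\varepsilon)<1-\varepsilon/4$. The total time is therefore $2^{o(c)}$, and so ETH fails by Theorem 2.1. ∎
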